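\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ot}{\otimes}
\newcommand{\un}{\mathbf{1}}
\newcommand{\KER}{\mathfrak{Ker}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\IA}{\mathbb{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\title[Normal tensor functors]
{On normal tensor functors and the maximum principle for fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brugui\`eres and Burciu which
describes the images of simple objects under a normal tensor functor between
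fusion categories, and under its adjoint. It uses no coset decomposition and no
eigenspace computation, only the fact that a function on a finite connected
graph is constant if each of its values is an average of the neighbouring ones.
We also recover their theorem on normal composites of tensor functors.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we give a direct proof of Clifford's theorem for fusion
categories. The theorem is due to Brugui\`eres and Burciu
\cite[Theorem 4.4]{BB}. It says that if a tensor functor $F:\C\to\D$ is normal
in the sense of \cite{BN}, then the images of two simple objects are
proportional as soon as they share a simple factor. When $F$ is also dominant,
it computes the adjoint of $F$ on simple objects.

\medbreak
The proof in \cite{BB} follows the one found by Burciu \cite{Bu} for normal
Hopf subalgebras, and we know of no other proof in this generality. One first
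constructs the cosets of a fusion subcategory. One then applies the
Frobenius--Perron theorem to the operator of multiplication by regular virtual
objects, and deduces a product formula for each coset. Next one identifies the
classes of simple objects defined by $F$ with the cosets of its kernel, and
applies $F$ to the product formula. For the adjoint, one needs in addition a
bijection between classes in $\C$ and in $\D$, and the image of the regular
virtual object under $F$, which is quoted from \cite{ENO}.

\medbreak
We replace this by one observation. Fix a simple object $Y$ of $\D$, and
consider the multiplicity of $Y$ in $F(X)$ divided by the dimension of $X$.
This ratio does not change when $X$ is tensored by a non-zero object of the
kernel, so it obeys the maximum principle, and it is constant on each class.
The same principle, applied in $\D$, gives the dimension formula for the
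adjoint, so we need not quote that either. All we use about the
Frobenius--Perron dimension is that it is the unique positive character of the
Grothendieck ring. The bijection between classes and their description as
cosets come out as consequences.

\medbreak
The maximum principle itself is classical. It is the usual proof that harmonic
functions of a finite irreducible Markov chain are constant
\cite[Section 1.5]{LPW}, and it is the elementary uniqueness argument of
Frobenius--Perron theory. Markov chains on fusion rings are studied by Hiai and
Izumi in \cite{HI}. Our contribution is to apply the principle directly to the
multiplicities of $F$.

\medbreak
The plan is the following. Section~\ref{prelim} fixes the notation.
Section~\ref{max} contains the maximum principle, and Section~\ref{normal} the
main theorem. In Section~\ref{comp}, which is not needed for the main theorem,
we prove the result of \cite{BB} on composites.

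\section{Preliminaries}\label{prelim}

\subsection{Fusion categories}
The base field is arbitrary. As in \cite{BB}, the simple objects of a fusion
category $\C$ are assumed to have only scalar endomorphisms. We write
$\Lambda_\C$ for the set of their isomorphism classes, and call a direct summand
a \emph{factor}. The pairing $m(X,Y)=\dim\Hom(X,Y)$ is symmetric, and duality
gives
\begin{equation}\label{frob}
m(X\ot Y,Z)=m(Y,X^*\ot Z)=m(X,Z\ot Y^*).
\end{equation}

The Frobenius--Perron dimension $d$ is the unique ring morphism
$K_0(\C)\to\RR$ which is positive on $\Lambda_\C$
\cite[Proposition 3.3.6]{EGNO}. For $A\subset\Lambda_\C$ we put
$\rho_A=\sum_{X\in A}d(X)[X]\in K_0(\C)\ot\RR$. We also put
$d(\C)=\sum_{X\in\Lambda_\C}d(X)^2$ and $[\C:\D]=d(\C)/d(\D)$.

\subsection{Tensor functors}
Let $F:\C\to\D$ be a tensor functor between fusion categories, and $R$ its
right adjoint. We use the same letters for the induced linear maps on
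$K_0\ot\RR$. The functor $F$ is faithful and preserves duals, and $d(FX)=d(X)$
by the uniqueness of $d$. We have
\begin{equation}\label{proj}
R(FX\ot Y)\simeq X\ot RY,
\end{equation}
since by adjunction and \eqref{frob}, a simple object $Z$ occurs in both sides
with multiplicity $m(F(X^*\ot Z),Y)$.

An object is \emph{trivial} if it is a direct sum of copies of $\un$. The
objects of $\C$ with trivial image form a fusion subcategory $\KER_F$. The
functor $F$ is \emph{normal} if every simple $X$ with $m(\un,FX)>0$ lies in
$\KER_F$. It is \emph{dominant} if every simple object of $\D$ is a factor of
some $FX$.

Following \cite{BB}, for $X,X'\in\Lambda_\C$ we write $X\sim^F X'$ if
$m(FX,FX')>0$. For $F$ dominant and $Y,Y'\in\Lambda_\D$, we write $Y\sim_F Y'$
if both are factors of $FX$ for some $X\in\Lambda_\C$. The equivalence
relations generated by $\sim^F$ and $\sim_F$ are denoted by $\approx^F$ and
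$\approx_F$.

\section{The maximum principle}\label{max}

\begin{lemma}\label{mp}
Let $E$ be a self-dual object of a fusion category $\C$, and let
$\varphi:K_0(\C)\to\RR$ be an additive map such that
$\varphi(E\ot Z)=d(E)\varphi(Z)$ for all objects $Z$. If $X,X'\in\Lambda_\C$
and $m(E,X'\ot X^*)>0$, then
$$\frac{\varphi(X)}{d(X)}=\frac{\varphi(X')}{d(X')}.$$
\end{lemma}

\begin{proof}
By \eqref{frob}, the condition $m(E,X'\ot X^*)>0$ says that $X'$ is a factor of
$E\ot X$, and it is symmetric because $E^*\simeq E$. So it defines a graph on
$\Lambda_\C$. Let $c$ be the maximum of $\varphi/d$ on a connected component.
Then $\psi=cd-\varphi$ is non-negative on this component and vanishes at one of
its vertices. If it vanishes at a vertex $X$, then
$$\sum_{X'}m(E\ot X,X')\,\psi(X')=\psi(E\ot X)=d(E)\,\psi(X)=0,$$
so it vanishes at all the neighbours of $X$. Hence $\psi=0$ on the component.
\end{proof}

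A first consequence is a known formula (see \cite{ENO} and
\cite[Section 6.2]{EGNO}), which we prove for completeness.

\begin{corollary}\label{index}
If $F:\C\to\D$ is dominant, then $d(RY)=[\C:\D]\,d(Y)$ for all
$Y\in\Lambda_\D$.
\end{corollary}

\begin{proof}
Take $E=F\bigl(\bigoplus_{X\in\Lambda_\C}X\bigr)$ and $\varphi=d\circ R$.
Lemma~\ref{mp} applies in $\D$ by \eqref{proj}. As $E$ contains every simple
object, it gives $d(RY)=c\,d(Y)$ with $c$ independent of $Y$. Summing over
simple objects, we find
\[
c\,d(\D)=\sum_Y d(RY)\,d(Y)=\sum_{X,Y}d(X)\,m(FX,Y)\,d(Y)=d(\C).\qedhere
\]
\end{proof}

\section{Images under a normal tensor functor}\label{normal}

Assertions (1)--(4) below are those of \cite[Theorem 4.4]{BB}.

\begin{theorem}\label{main}
Let $F:\C\to\D$ be a normal tensor functor between fusion categories, with
right adjoint $R$, and let $A_1,\dots,A_l$ be the classes of $\approx^F$.
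\begin{enumerate}
\item If $X\in A_i$, then
$$\frac{[FX]}{d(X)}=\frac{F(\rho_{A_i})}{d(\rho_{A_i})}.$$
\item Two elements $X,X'$ of $\Lambda_\C$ satisfy $X\approx^F X'$ if and only
if $[FX]/d(X)=[FX']/d(X')$.
\end{enumerate}
If $F$ is also dominant, the classes of $\approx_F$ are $B_1,\dots,B_l$, where
$B_i$ is the set of simple factors of $FX$ for any $X\in A_i$, and the
following hold.
\begin{enumerate}\setcounter{enumi}{2}
\item If $Y\in B_i$, then
$$\frac{[RY]}{d(Y)}=[\C:\D]\,\frac{\rho_{A_i}}{d(\rho_{A_i})}.$$
\item Two elements $Y,Y'$ of $\Lambda_\D$ satisfy $Y\approx_F Y'$ if and only
if $[RY]/d(Y)=[RY']/d(Y')$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertions (1) and (2). Let $E$ be the direct sum of the simple objects of
$\KER_F$, so that $E^*\simeq E$ and $FE\simeq\un^{d(E)}$. If $X\sim^F X'$, then
$$m\bigl(\un,F(X'\ot X^*)\bigr)=m(FX,FX')>0.$$
By normality some simple factor of $X'\ot X^*$ lies in $\KER_F$, that is,
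$m(E,X'\ot X^*)>0$. Lemma~\ref{mp}, applied to $\varphi(Z)=m(FZ,Y)$ for each
$Y\in\Lambda_\D$, now gives $[FX]/d(X)=[FX']/d(X')$.

Thus $[FX]/d(X)$ takes a single non-zero value $v_i$ on $A_i$. Hence
$F(\rho_{A_i})=d(\rho_{A_i})\,v_i$, which is (1). The supports $B_i$ of the
$v_i$ are pairwise disjoint by the definition of $\sim^F$, which gives (2).

Assertions (3) and (4). By dominance the $B_i$ cover $\Lambda_\D$. Since
$Y\sim_F Y'$ means that $Y$ and $Y'$ lie in the same $B_i$, these sets are the
classes of $\approx_F$. Let $Y\in B_i$, and let $t$ be its coefficient in
$v_i$. By adjunction,
$$[RY]=\sum_{X\in A_i}m(FX,Y)\,[X]=t\,\rho_{A_i}.$$
Applying $d$ and Corollary~\ref{index}, we get
$t=[\C:\D]\,d(Y)/d(\rho_{A_i})$. This is (3), and (4) follows because the $A_i$
are disjoint.
\end{proof}

\begin{remark}
Conversely, suppose that $[FX]$ and $[FX']$ are proportional whenever
$X\sim^F X'$. Taking $X'=\un$ shows that $F$ is normal. So this property
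characterizes normal functors, as stated in \cite{BB}.
\end{remark}

The next result is \cite[Theorem 4.2]{BB}, which serves there as a step towards
Theorem~\ref{main}.

\begin{corollary}
If $F$ is normal, then $\sim^F$ is an equivalence relation, and so is $\sim_F$
when $F$ is dominant. The class of $X\in\Lambda_\C$ is its coset relative to
$\KER_F$ on either side: it consists of the simple factors of the objects
$K\ot X$ with $K$ in $\KER_F$, and also of those of the objects $X\ot K$.
\end{corollary}

\begin{proof}
Transitivity follows from (2) and from the description of the $B_i$. We have
seen that $X\sim^F X'$ makes $X'$ a factor of $E\ot X$. If $X'$ is a simple
factor of $K\ot X$ with $K$ in $\KER_F$, then $FX'$ is a non-zero factor of a
multiple of $FX$, so $X\sim^F X'$. For the other side, reverse the tensor
products.
\end{proof}

\section{Application to composites of tensor functors}\label{comp}

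We now prove \cite[Theorem 5.1]{BB}. Its numerical criterion follows from
Corollary~\ref{index}, and for the assertion on algebras we use a universal
property in place of monoidal monads. The first paragraph of the proof is the
argument of \cite{BB}. Monoidal constraints are omitted from the notation.

Let $F:\E\to\C$ be a tensor functor between fusion categories with right
adjoint $R$. Put $A=R(\un)$, and let $\varepsilon:FA\to\un$ be the counit.
The map
\begin{equation}\label{univ}
\Hom(Z,X\ot A)\to\Hom(FZ,FX),\qquad h\mapsto(\id\ot\varepsilon)F(h),
\end{equation}
is bijective, because duality turns it into the adjunction bijection
$\Hom(X^*\ot Z,A)\simeq\Hom(F(X^*\ot Z),\un)$. The \emph{induced central
algebra} of $F$ \cite{BN} is the algebra $\IA=(A,\sigma)$ in the center of $\E$
whose product $\mu$, unit $u$ and half-braiding $\sigma_X:A\ot X\to X\ot A$
correspond under \eqref{univ} to $\varepsilon\ot\varepsilon$, $\id_\un$ and
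$\varepsilon\ot\id_{FX}$ respectively.

\begin{theorem}
Let $F'':\E\to\D$ and $F':\D\to\C$ be tensor functors between fusion
categories, with $F''$ dominant and $F=F'F''$ normal.
\begin{enumerate}
\item $F'$ is normal.
\item The induced central algebra $\IA''$ of $F''$ is a subalgebra of the
induced central algebra $\IA$ of $F$.
\item The restriction $F''_0:\KER_F\to\KER_{F'}$ of $F''$ is dominant and has
kernel $\KER_{F''}$. The conditions below are equivalent:
\begin{enumerate}[(i)]
\item $F''$ is normal;
\item $F''_0$ is normal;
\item $d(\KER_{F''})=[\KER_F:\KER_{F'}]$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Assertions (1) and (3). The kernel of $F''_0$ is $\KER_{F''}$ because
$\KER_{F''}\subset\KER_F$. Let $Y\in\Lambda_\D$ satisfy $m(\un,F'Y)>0$. By
dominance, $Y$ is a factor of $F''X$ for some $X\in\Lambda_\E$. For every such
$X$, normality of $F$ makes $FX$ trivial, and with it its factor $F'Y$. So $F'$
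is normal and $F''_0$ is dominant, and the case $Y=\un$ shows that (i) and (ii)
are equivalent.

Corollary~\ref{index} for $F''_0$ and $Y=\un$ reads
$$[\KER_F:\KER_{F'}]=\sum_{X\in\Lambda_{\KER_F}}m(F''X,\un)\,d(X).$$
The terms with $X$ in $\KER_{F''}$ add up to $d(\KER_{F''})$. The others are
non-negative, and they all vanish exactly when $F''_0$ is normal. So (ii) and
(iii) are equivalent.

Assertion (2). We mark the data attached to $F''$ with double primes. Put
$e=F'(\varepsilon''):FA''\to\un$, and define $f:A''\to A$ by
$\varepsilon F(f)=e$. Then
$$f\mu''=\mu(f\ot f),\qquad fu''=u,\qquad
(\id_X\ot f)\sigma''_X=\sigma_X(f\ot\id_X),$$
because \eqref{univ} sends both sides of these equations to $e\ot e$, $\id_\un$
and $e\ot\id_{FX}$ respectively. Finally, if $fh=0$, then
$F'(\varepsilon''F''(h))=\varepsilon F(fh)=0$. As $F'$ is faithful,
$\varepsilon''F''(h)=0$, and $h=0$ by adjunction. So $f$ is a monomorphism.
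\end{proof}

\end{document}
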